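\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\actson}{\curvearrowright}

\begin{document}
\title{A variational proof of the max-min theorem for weak containment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayes proved that every algebraic action $G\actson X$ has a largest closed, invariant subgroup $Y$ for which $G\actson (Y,m_Y)$ is weakly contained in a Bernoulli shift, and that $Y$ is also the smallest subgroup with a certain ergodicity property. We give a short proof of this theorem, and of its version for any class of actions weakly closed under products. We obtain $Y$ as the stabilizer of a least concentrated measure, and one variance computation yields both of its extremal properties. The proof uses no representation theory, no limits of convolution powers, and no topology on the space of subgroups.
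\end{abstract}

\maketitle

\textbf{Keywords:} Weak containment, algebraic actions, convolution semigroups.

\textbf{MSC:} 37A15, 22C05, 60B15

\tableofcontents

\section{Introduction}

Throughout, $G$ denotes a countable, discrete group. When $G$ acts on a compact, metrizable group $X$ by continuous automorphisms, one calls $G\actson X$ an \emph{algebraic action}. The group $X$ need not be abelian. Each closed, $G$-invariant subgroup $Y$ of $X$, with its Haar measure $m_Y$, then gives a probability measure-preserving action $G\actson (Y,m_Y)$, and one would like to know which of these actions resemble Bernoulli shifts.

One measure of resemblance is Kechris's notion of \emph{weak containment} \cite[Chapter II.10]{Kechris}, which asks that the finite statistics of one action be reproducible, up to arbitrarily small error, in another. See Definition \ref{D:wc} below and the survey \cite{BK}. Hayes gave examples of algebraic actions weakly contained in Bernoulli shifts in \cite{HayesWE}. In \cite{Hayes}, following his max-min principle for local weak$^*$ convergence \cite{HayesLW}, he proved a structure theorem valid for all algebraic actions. To state it, let $H$ be a closed, $G$-invariant subgroup of $X$. A probability measure-preserving action $G\actson (Z,\zeta)$ is \emph{$G\actson X/H$-ergodic in the presence of $G\actson X$} if the coset $\Theta(z)H$ is almost surely constant whenever $\Theta\colon Z\to X$ is measurable and $G$-equivariant. Our purpose is to give a simpler proof of the following result.

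\begin{thm}[{Hayes \cite[Theorem 1.1]{Hayes}}]\label{T:main}
For every algebraic action $G\actson X$, the following hold.
\begin{enumerate}[(i)]
\item Among the closed, $G$-invariant subgroups $H\leq X$ for which $G\actson (H,m_H)$ is weakly contained in a Bernoulli shift, there is one, $Y$, which contains all the others.
\item The same $Y$ is the smallest closed, $G$-invariant subgroup $H\leq X$ such that all actions weakly contained in a Bernoulli shift are $G\actson X/H$-ergodic in the presence of $G\actson X$.
\end{enumerate}
\end{thm}

We prove this in the general form of \cite[Corollary 2.5]{Hayes}, where the Bernoulli shifts are replaced by any class of actions weakly closed under products (see Corollary \ref{C:class}). Metrizability of $X$ is assumed there as well, and the ergodicity notion in (ii) is defined in \cite{Hayes} only for standard Borel spaces. Part (i) makes sense for all compact Hausdorff groups, and our method covers that case too.

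We keep Hayes's starting point. The invariant measures $\mu$ on $X$ for which $G\actson (X,\mu)$ is weakly contained in a Bernoulli shift form a compact set $\mathcal P$, closed under convolution and inversion. The difficulty is to find a subgroup $Y$ with $m_Y\in\mathcal P$ such that each member of $\mathcal P$ lives on a single coset of $Y$. In \cite[Lemmas 2.1 and 2.2]{Hayes} this is done in stages. The Peter--Weyl theorem and the spectral theorem are used to identify the limits of the convolution powers
\[(m_{Y_1}*m_{Y_2}*m_{Y_1})^{*n}\qquad\text{and}\qquad(\nu^**\nu)^{*n}.\]
The first limit shows that the family of subgroups with Haar measure in $\mathcal P$ is directed. Closedness of this family in the Chabauty topology then gives it a largest element. Finally, the second limit compares an arbitrary $\nu\in\mathcal P$ with that element. Alternatively, one could combine the structure theory of minimal ideals in compact semigroups with the theorem of Kawada--It\^o and Wendel \cite{KI,Wendel} that idempotent probability measures on a compact group are Haar measures of subgroups. This moves the work into those two results.

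Our proof needs none of these tools, and produces $Y$ in one step. The idea is clearest when $X$ is finite. Choose $\mu\in\mathcal P$ of least $\ell^2$-norm, and let $Y$ be its stabilizer under left translation. For $\nu\in\mathcal P$, the measure $\nu*\mu\in\mathcal P$ is an average of translates of $\mu$, all of the same norm. It cannot be shorter than $\mu$, so the translates being averaged coincide. This says exactly that $\nu$ lives on one coset of $Y$. Taking for $\nu$ the reflection $\mu^*$ of $\mu$ then shows that $m_Y=\mu*\mu^*$. For infinite $X$, we only have to supply a substitute for the $\ell^2$-norm.

Extremal arguments of this kind are classical. Von Neumann constructed Haar measure by minimizing the oscillation of averages of translates of a function \cite{vN}, and vectors of least norm underlie the ergodic theorem of Alaoglu--Birkhoff \cite{AB}. Entropy plays a similar role in the study of convolution powers on compact groups \cite{Csiszar,JS}. Our contribution is the use of such an argument to prove Lemma \ref{L:min}. The content of that lemma, and the way the theorem is deduced from it, are due to Hayes.

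The paper is organized as follows. Section \ref{S:main} contains the whole proof of Theorem \ref{T:main}, including the routine permanence properties of weak containment which are left to the reader in \cite{Hayes}. Appendix \ref{S:nonmetrizable}, on which nothing else depends, treats groups which are not metrizable.

\subsection{Notational Conventions}

For a compact, metrizable space $X$, we write $\Prob(X)$ for the weak$^*$ compact space of Borel probability measures on $X$, and $\mu(f)$ for $\int f\,d\mu$. Suppose $X$ is a group. If $x,y$ are independent with laws $\mu,\nu$, then $\mu*\nu$ denotes the law of $xy$, and $\mu^*$ the law of $x^{-1}$. For $t\in X$, we write $t\mu$ and $\mu t$ for the laws of $tx$ and $xt$. These depend continuously on $(t,\mu)$. By Fubini's theorem,
\begin{equation}\label{E:average}
\big(t(\nu*\mu)\big)(f)=\int_X (ta\mu)(f)\,d\nu(a)\qquad\text{for all }t\in X,\ f\in C(X,\R).
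\end{equation}
The notation $Y\leq X$ is reserved for closed subgroups. We regard $m_Y$ as an element of $\Prob(X)$. Its support is $Y$, and it is the only probability measure which is concentrated on $Y$ and invariant under left translation by $Y$.

\section{The max-min theorem for weak containment}\label{S:main}

We begin with the statement about convolution semigroups, in which $G$ plays no role.

\begin{lem}\label{L:min}
Let $X$ be a compact, metrizable group. Suppose that $\mathcal P\subseteq\Prob(X)$ is nonempty and weak$^*$ closed, and that $\mu*\nu$ and $\mu^*$ belong to $\mathcal P$ whenever $\mu,\nu$ do. Then there is a $Y\leq X$ such that:
\begin{enumerate}[(i)]
\item the support of each $\nu\in\mathcal P$ lies in a single left coset of $Y$;
\item $m_Y\in\mathcal P$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a dense sequence $(f_n)_{n\geq1}$ in the unit ball of $C(X,\R)$. For a finite signed measure $\sigma$, and for $\mu\in\Prob(X)$, put
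\[\|\sigma\|^2=\sum_{n\geq 1}2^{-n}\sigma(f_n)^2,\qquad E(\mu)=\max_{t\in X}\|t\mu\|^2.\]
Then $\|\cdot\|$ is a norm. It is weak$^*$ continuous on sets of bounded total variation, where the series converges uniformly. So the maximum exists, and $E$ is lower semicontinuous, being a supremum of continuous functions. Choose $\mu$ minimizing $E$ on the compact set $\mathcal P$, and let $Y$ be the closed subgroup $\{y\in X:y\mu=\mu\}$.

(i): Given $\nu\in\mathcal P$, set $\eta=\nu*\mu\in\mathcal P$, and choose $t\in X$ with $\|t\eta\|^2=E(\eta)$. By \eqref{E:average}, the function $a\mapsto(ta\mu)(f_n)$ has mean $(t\eta)(f_n)$ with respect to $\nu$. Adding up the variances of these functions with weights $2^{-n}$, we get
\begin{equation}\label{E:variance}
\int_X\|ta\mu-t\eta\|^2\,d\nu(a)=\int_X\|ta\mu\|^2\,d\nu(a)-\|t\eta\|^2\leq E(\mu)-E(\eta)\leq0.
\end{equation}
The integrand on the left is continuous and nonnegative, so it vanishes on $\supp(\nu)$. Thus for $a,b\in\supp(\nu)$ we have $a\mu=\eta=b\mu$, and hence $a^{-1}b\in Y$.

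(ii): Applying (i) to $\nu=\mu^*$ gives $xy^{-1}\in Y$ for all $x,y\in\supp(\mu)$. So $\mu*\mu^*$ is concentrated on $Y$. It is invariant under left translation by $Y$, because $\mu$ is. Therefore $m_Y=\mu*\mu^*\in\mathcal P$.
\end{proof}

We now recall the definitions from \cite[Section 2]{Hayes}; see also \cite[Section 3]{TD}. All actions on probability spaces are understood to preserve the measure. A \emph{finite observable} for $G\actson(Z,\zeta)$ is a measurable map $\alpha$ from $Z$ to a finite set $A$. For finite $F\subseteq G$, let $\mathcal L_F(\alpha)\in\ell^1(A^F)$ be the law of $(\alpha(g^{-1}z))_{g\in F}$ when $z$ has law $\zeta$.

\begin{defn}\label{D:wc}
Let $\mathcal C$ be a nonempty class of probability measure-preserving actions of $G$. An action $G\actson(Z,\zeta)$ is \emph{weakly contained in $\mathcal C$} if, given a finite observable $\alpha\colon Z\to A$, a finite $F\subseteq G$ and $\varepsilon>0$, some member of $\mathcal C$ has an $A$-valued observable $\beta$ with
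\[\|\mathcal L_F(\alpha)-\mathcal L_F(\beta)\|_1<\varepsilon.\]
The class $\mathcal C$ is \emph{weakly closed under products} if the product of any two of its members is weakly contained in $\mathcal C$.
\end{defn}

Weak containment in a single action is the case in which $\mathcal C$ has one member. The next lemma is standard, and we prove it for completeness.

\begin{lem}\label{L:permanence}
Suppose that $\mathcal C$ is weakly closed under products. Then weak containment in $\mathcal C$ is preserved by:
\begin{enumerate}[(i)]
\item factors;
\item products of two actions;
\item weak$^*$ limits of invariant measures, for a fixed action of $G$ by homeomorphisms of a compact, metrizable space $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Two observables $\alpha,\alpha'\colon Z\to A$ satisfy $\|\mathcal L_F(\alpha)-\mathcal L_F(\alpha')\|_1\leq2|F|\,\zeta(\{\alpha\neq\alpha'\})$. So in Definition \ref{D:wc} it is enough to test those $\alpha$ whose fibers belong to a given algebra of sets, provided that this algebra is dense in measure.

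(i): Compose $\alpha$ with the factor map. This does not change $\mathcal L_F(\alpha)$.

(ii): We use the algebra of finite unions of measurable rectangles. Then $\alpha=\phi\circ(\alpha_1\times\alpha_2)$, where $\alpha_j$ is a finite observable for the $j$th action and $\phi$ is a map of finite sets. Choose observables $\beta_j$ on members of $\mathcal C$ with $\|\mathcal L_F(\alpha_j)-\mathcal L_F(\beta_j)\|_1<\varepsilon/3$, and put $\beta=\phi\circ(\beta_1\times\beta_2)$. Applying $\phi$ coordinatewise sends $\mathcal L_F(\alpha_1)\otimes\mathcal L_F(\alpha_2)$ to $\mathcal L_F(\alpha)$, and likewise for $\beta$. Hence $\|\mathcal L_F(\alpha)-\mathcal L_F(\beta)\|_1<2\varepsilon/3$. By the hypothesis on $\mathcal C$, some member of $\mathcal C$ has an observable $\gamma$ with $\|\mathcal L_F(\beta)-\mathcal L_F(\gamma)\|_1<\varepsilon/3$, and $\gamma$ is as required.

(iii): Let $\mu_n\to\mu$, with each $G\actson(X,\mu_n)$ weakly contained in $\mathcal C$. The limit $\mu$ is invariant. We use the $G$-invariant algebra of Borel sets with $\mu$-null boundary. It is dense in measure by regularity: if $K\subseteq U$ with $K$ compact and $U$ open, take a continuous $f$ with $1_K\leq f\leq1_U$ and an $r\in(0,1)$ with $\mu(\{f=r\})=0$; then $\{f>r\}$ is in the algebra and lies between $K$ and $U$. If the fibers of $\alpha$ are in this algebra, so are those of $x\mapsto(\alpha(g^{-1}x))_{g\in F}$. By the portmanteau theorem, $\mathcal L_F(\alpha)$ computed with $\mu_n$ converges to $\mathcal L_F(\alpha)$ computed with $\mu$. Choose $n$ for which the two are within $\varepsilon/2$, and apply Definition \ref{D:wc} to $G\actson(X,\mu_n)$ with $\varepsilon/2$.
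\end{proof}

\begin{cor}\label{C:class}
Let $G\actson X$ be an algebraic action, and let $\mathcal C$ be a nonempty class of actions which is weakly closed under products.
\begin{enumerate}[(i)]
\item There is a largest $G$-invariant $Y\leq X$ for which $G\actson(Y,m_Y)$ is weakly contained in $\mathcal C$.
\item This $Y$ is the smallest $G$-invariant $H\leq X$ such that all actions weakly contained in $\mathcal C$ are $G\actson X/H$-ergodic in the presence of $G\actson X$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\mathcal P$ consist of the $G$-invariant $\mu\in\Prob(X)$ for which $G\actson(X,\mu)$ is weakly contained in $\mathcal C$. It contains the point mass at the identity. Multiplication and inversion in $X$ are $G$-equivariant, so for $\mu,\nu\in\mathcal P$ they exhibit $\mu*\nu$ and $\mu^*$ as factors of $\mu\otimes\nu$ and $\mu$, respectively. By Lemma \ref{L:permanence}, then, $\mathcal P$ satisfies the hypotheses of Lemma \ref{L:min}. Let $Y$ be the resulting subgroup.

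(i): Since $m_Y\in\mathcal P$, its support $Y$ is $G$-invariant, and $G\actson(Y,m_Y)$ is weakly contained in $\mathcal C$. If $H\leq X$ also has these two properties, then $m_H\in\mathcal P$, so $H$ lies in one left coset of $Y$. That coset contains the identity, and therefore $H\subseteq Y$.

(ii): Let $G\actson(Z,\zeta)$ be weakly contained in $\mathcal C$, and let $\Theta\colon Z\to X$ be measurable and equivariant. Then $\Theta_*\zeta\in\mathcal P$ by Lemma \ref{L:permanence} (i), so $\Theta(z)Y$ is almost surely constant by Lemma \ref{L:min} (i). Thus $Y$ has the stated property. If $H$ has it too, apply it to the inclusion of $(Y,m_Y)$ into $X$. This gives $m_Y(aH)=1$ for some $a\in X$. As $aH$ is closed, it contains $\supp(m_Y)=Y$, and in particular the identity. So $Y\subseteq aH=H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let the only member of $\mathcal C$ be the Bernoulli shift with base $[0,1]$ and Lebesgue measure. Every standard probability space is a factor of this base, so every Bernoulli shift is a factor of this one. Hence weak containment in $\mathcal C$ is the same as weak containment in some Bernoulli shift. A product of two Bernoulli shifts is a Bernoulli shift, so $\mathcal C$ is weakly closed under products. Now apply Corollary \ref{C:class}.
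\end{proof}

\appendix

\section{On compact groups which are not metrizable}\label{S:nonmetrizable}

In this appendix $X$ is an arbitrary compact Hausdorff group, and $\Prob(X)$ is the space of Radon probability measures. There may be no dense sequence in $C(X,\R)$, so we minimize a family of functionals simultaneously.

\begin{prop}
Lemma \ref{L:min}, Corollary \ref{C:class} (i) and Theorem \ref{T:main} (i) hold without the assumption that $X$ is metrizable.
\end{prop}

\begin{proof}
For finite $S\subseteq C(X,\R)$, put
\[\|\sigma\|_S^2=\sum_{f\in S}\sigma(f)^2,\qquad E_S(\mu)=\max_{t,s\in X}\|t\mu s\|_S^2.\]
By lower semicontinuity, the set $M_S$ of minimizers of $E_S$ on $\mathcal P$ is nonempty and closed. The measure $\mu*\nu$ is an average of left translates of $\nu$, and also of right translates of $\mu$. So Jensen's inequality gives $E_S(\mu*\nu)\leq\min(E_S(\mu),E_S(\nu))$. Consequently, if $\mu_j\in M_{S_j}$ for $1\leq j\leq k$, then $\mu_1*\cdots*\mu_k\in\bigcap_jM_{S_j}$. By compactness some $\mu$ belongs to every $M_S$. Let $Y=\{y\in X:y\mu=\mu\}$.

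Fix $\nu\in\mathcal P$ and $a,b\in\supp(\nu)$. The computation \eqref{E:variance}, made with $\|\cdot\|_S$ at a pair $(t,s)$ attaining $E_S(\nu*\mu)$, shows that the closed set
\[\{(t,s)\in X\times X:\|ta\mu s-tb\mu s\|_S=0\}\]
is nonempty. These sets shrink as $S$ grows, so they have a common point. It follows that $a\mu=b\mu$. This proves Lemma \ref{L:min} (i), and (ii) follows as before.

In Lemma \ref{L:permanence} (ii), give $X\times X$ the Radon product measure; finite unions of Borel rectangles are still dense in measure, by regularity. In Lemma \ref{L:permanence} (iii), use nets in place of sequences. The proofs of Corollary \ref{C:class} (i) and Theorem \ref{T:main} (i) then apply as written.
\end{proof}

\end{document}
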